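\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bfG}{{\mathbf G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Super-rigidity for lattices in products without boundary theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the Bader--Furman super-rigidity theorem for lattices in products of locally compact groups, with targets over arbitrary complete valued fields.
Boundary maps are replaced by one weak$^*$ limit taken along a single factor.
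\end{abstract}

\maketitle

\section{Introduction}

This paper is about linear representations of lattices in products of locally compact second countable (\emph{lcsc}) groups.

\begin{defn}
A \emph{lattice} in a lcsc group is a discrete subgroup of finite invariant covolume.
A lattice $\Gamma$ in $T=T_1\times\cdots\times T_n$ has \emph{dense projections} if each coordinate map $\pi_i:T\to T_i$ sends it to a dense subgroup.

If $\bfG$ is an affine algebraic group over a field $k$ with an absolute value, a subset of $\bfG(k)$ is \emph{bounded} if every function in $k[\bfG]$ is bounded on it.
\end{defn}

Our purpose is to give a new proof of the main theorem of \cite{BF}.

\begin{theorem}[Bader--Furman]\label{thm:main}\hfill{}\\
Let $\Gamma$ be a lattice with dense projections in a product $T=T_1\times\cdots\times T_n$ of lcsc groups.
Let $k$ be a field which is complete for an absolute value, let $\bfG$ be a connected, adjoint, $k$-simple algebraic group, and put $G=\bfG(k)$.

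Then every homomorphism $\rho:\Gamma\to G$ with Zariski dense and unbounded image has exactly one extension to a continuous homomorphism $\bar\rho:T\to G$.
There are a unique index $i$ and a unique continuous homomorphism $\bar\rho_i:T_i\to G$ with $\bar\rho=\bar\rho_i\circ\pi_i$.
\end{theorem}

For semisimple $T$ and local $k$ the result goes back to Margulis \cite[Chapter~VII]{Margulis}.
General products were treated by Monod \cite{Monod} and by Gelander--Karlsson--Margulis \cite{GKM}, for lattices that are cocompact or suitably integrable, and by Caprace--Monod \cite{CM} for finitely generated lattices.

The only earlier proof of the full statement that we know is that of Bader and Furman.
It begins with an amenable and metrically ergodic boundary of each $T_i$, which exists by work of Zimmer and Kaimanovich.
A theorem of Bader--Duchesne--L\'ecureux \cite{BDL} maps the product of these boundaries to a homogeneous $\bfG$-variety.
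The extension is then extracted from initial objects in categories of such maps, by a minimality argument over subsets of the factors.
This requires local closedness of orbits over complete fields, both on varieties and on spaces of measurable maps.

The proof below uses none of these results.
Besides the basic theory of algebraic groups \cite{Borel} and of absolute values \cite{Lang}, it needs Burnside's theorem on irreducible matrix algebras, the Nullstellensatz, the Banach--Alaoglu and Riesz theorems, and the orthogonality of martingale increments.
It is the same in all characteristics and for any number of factors.
There are four steps, which are put together in \S\ref{sec:proof}.
\begin{enumerate}
\item The cocycle of the lattice, composed with $\rho$, is unbounded in probability (Lemma~\ref{lem:tight}).
So along some factor $T_i$, some gap between consecutive singular values is large with probability bounded below.
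\item The dominant singular subspace of a matrix with a large gap hardly moves when the matrix is multiplied on the right by a bounded one.
The other factors commute with $T_i$, so they affect the cocycle only through such multiplications.
The limit distribution of the subspace is therefore almost $\gamma$-invariant whenever $\pi_i(\gamma)$ is close to $e$ (Theorem~\ref{thm:mean}).
\item A large element and its inverse both expand the volume of most subspaces, which rules out such almost invariance.
Hence $\rho(\gamma)$ stays bounded for $\pi_i(\gamma)$ close to $e$ (Theorem~\ref{thm:bounded}).
\item This local boundedness implies continuity (Theorem~\ref{thm:extension}).
\end{enumerate}
Grassmannians over $k$ need not be compact, so we record the limit distribution in (2) as a mean on $\Gamma$.

\subsection{Acknowledgments of earlier ideas}

The theorem is due to Bader and Furman; only the proof is offered as new, and several of its ingredients have precedents.
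Inducing to $T$ and exploiting the commutation of the factors is the strategy of Shalom \cite{Shalom} and Monod \cite{Monod}.
Step (2) is a version in probability of Monod's \emph{evanescence}, and it is close in spirit to Ozawa's use of compactifications that are small at infinity \cite{Ozawa}.
Our slow functions are those that become right invariant on a \emph{boundary piece} in the sense of Boutonnet--Ioana--Peterson \cite{BIP}, who also obtain such pieces from Grassmannians.
Step (3) is a relative of their proper proximality and of Furstenberg's lemma on stabilizers of measures \cite{Furstenberg}.
The use of a finite set of elements in general position is familiar from Abels--Margulis--Soifer \cite{AMS}.
For cocycles that are bounded in probability, compare Moore--Schmidt \cite{MS}.

\section{Bounded sets and singular values}\label{sec:algebra}

The following data are fixed here and in \S\S\ref{sec:expansion}--\ref{sec:extension}:
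\begin{itemize}
\item $k$, $\bfG$ and $G$ as in Theorem~\ref{thm:main},
\item a countable group $\Gamma$ and a homomorphism $\rho:\Gamma\to G$ with Zariski dense and unbounded image.
\end{itemize}
Since $G$ is unbounded, the absolute value is non-trivial.
If it is archimedean then $k$ is $\mathbb R$ or $\mathbb C$, and we normalize it to be the usual one.
By completeness, all norms on a finite dimensional $k$-vector space are equivalent, and the absolute value extends uniquely to each finite extension of $k$.
A \emph{$\bfG$-module} will mean a finite dimensional rational representation defined over $k$.
By Zariski density, a $\rho(\Gamma)$-invariant subspace of a $\bfG$-module is a submodule.

\begin{lemma}\label{lem:trivial}
Let $E$ be a $\bfG$-module and let $B\subset G$ be unbounded.
If $Bv$ is bounded for every $v\in E$, then $\bfG$ acts trivially on $E$.
\end{lemma}

\begin{proof}
Suppose that the action $\sigma:\bfG\to\SL(E)$ is non-trivial.
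The absolutely simple factors of $\bfG$ are Galois conjugate, so $\sigma$ kills none of them.
It is thus an isogeny onto a closed subgroup of $\SL(E)$, and hence a finite morphism $\bfG\to\End(E)$.
This means that every $F\in k[\bfG]$ satisfies a monic equation whose coefficients are polynomials in the matrix entries of $\sigma$.
These entries are bounded on $B$, so $F$ is bounded on $B$, a contradiction.
\end{proof}

Choose a non-trivial absolutely irreducible representation of $\bfG$.
It is defined over a finite extension $K$ of $k$, on a space $V=K^d$ with $d\ge2$ and standard basis $e_1,\dots,e_d$.
We let $\Gamma$ act on $V$ through $\rho$.
By Zariski density and Burnside's theorem,
\begin{equation}\label{eq:burnside}
\text{the image of $\Gamma$ spans $\End_K(V)$ over $K$.}
\end{equation}
The exterior powers $\wedge^rV$ are formed over $K$.
Regarded as $k$-vector spaces, they are $\bfG$-modules.
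In their standard bases we give them the Euclidean norm if $K$ is archimedean, and the maximum norm otherwise.
Linear maps get the operator norm.
A linear isometry of $V$ acts isometrically on each $\wedge^rV$.

For each $g\in\Gamma$ we fix a factorization of its matrix as
\begin{equation}\label{eq:svd}
u_g\cdot\diag(a_1,\dots,a_d)\cdot u'_g,\qquad u_g,u'_g\text{ isometries},\quad |a_1|\ge\dots\ge|a_d|.
\end{equation}
For archimedean $K$ this is the singular value decomposition.
Otherwise it is Gaussian elimination, with an entry of largest absolute value as the pivot at each stage.
Since $\|\wedge^rg\|=|a_1\cdots a_r|$, we may define, for $0<r<d$,
\[
\lambda(g)=\log\frac{|a_1|}{|a_d|}=\log\big(\|g\|\,\|g^{-1}\|\big),\qquad
\tau_r(g)=\log\frac{|a_r|}{|a_{r+1}|}=\log\frac{\|\wedge^rg\|^2}{\|\wedge^{r-1}g\|\,\|\wedge^{r+1}g\|}.
\]
Thus $\lambda=\tau_1+\dots+\tau_{d-1}$.

\begin{defn}
A \emph{length} on $\Gamma$ is a subadditive function $\Gamma\to[0,\infty)$ that vanishes at $e$ and is invariant under inversion.
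A \emph{gauge} is a function $\tau:\Gamma\to[0,\infty)$ with $\sup_g|\tau(\gamma gh)-\tau(g)|<\infty$ for all $\gamma,h\in\Gamma$.
\end{defn}

Operator norms are submultiplicative, so $\lambda$ is a length and each $\tau_r$ is a gauge.
From $|a_1\cdots a_d|=1$ we get $\log\|g\|\le\lambda(g)\le d\log\|g\|$.
By Lemma~\ref{lem:trivial}, for $B\subset\Gamma$,
\begin{equation}\label{eq:length}
\rho(B)\text{ is bounded}\iff\lambda\text{ is bounded on }B.
\end{equation}

\section{The cocycle of a lattice and means at infinity}\label{sec:ergodic}

No algebraic group appears in this section. We fix
\begin{itemize}
\item a lattice $\Gamma$ in a lcsc group $T$,
\item a Borel set $X$ with $T=\bigsqcup_{\gamma\in\Gamma}\gamma X$, and the Haar measure $m$ with $m(X)=1$.
\end{itemize}
We identify $(X,m)$ with $\Gamma\backslash T$, on which right translations preserve the measure.
Define $f:T\to\Gamma$ by $x\in f(x)X$, and put $c(x,t)=f(x)^{-1}f(xt)$.
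Then
\[
f(\gamma x)=\gamma f(x),\qquad c(\gamma x,t)=c(x,t),\qquad c(x,st)=c(x,s)\,c(xs,t),
\]
and $c(x,t)=f(xt)$ for $x\in X$.

A family of non-negative random variables is \emph{tight} if for every $\eta>0$ there is an $R$ that each member exceeds with probability less than $\eta$.
A function $\tau:\Gamma\to[0,\infty)$ is \emph{tight along} a subgroup $S<T$ if the family $x\mapsto\tau(c(x,s))$, $s\in S$, is tight on $X$.

\begin{lemma}\label{lem:tight}
A length $\lambda$ on $\Gamma$ that is tight along $T$ is bounded.
\end{lemma}

\begin{proof}
The family $x\mapsto\lambda(f(xt))$, $t\in T$, is tight on $X$, hence on each $\gamma X$, hence for every absolutely continuous probability measure on $T$.
Take a probability measure $\mu$ equivalent to $m$, and consider the random walk $x_j=x_0t_1\cdots t_j$ with independent increments of law $\mu$.
For a fixed starting point $x_0=x$, the law of $x_1$ is absolutely continuous and $x_1$ is independent of the later increments.
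So the sequence $\lambda(f(x_j))$ is tight.
Thus the Borel sets
\[
X_R=\big\{x\in X:\ \bbP_x[\lambda(f(x_j))\le R]\ge\tfrac34\text{ for all }j\ge0\big\}
\]
increase to $X$.
Fix $R$ and a compact set $Q\subset X_R$ with $m(Q)\ge\frac34$.

Suppose that $\lambda(\gamma)>4R$ for some $\gamma\in\Gamma$.
The function $x\mapsto\mu(x^{-1}\gamma Q)$ is continuous and positive, so it is at least some $b>0$ on $Q$.
Now choose $x_0$ at random in $(X,m)$, fix an integer $L$, and consider the martingale
\[
M_j=\bbP\big[\lambda(f(x_L))\le2R\ \big|\ x_0,\dots,x_j\big],\qquad0\le j\le L.
\]
If $x_j\in hQ$ with $h\in\Gamma$, then $|\lambda(f(x_L))-\lambda(h)|\le R$ with conditional probability at least $\frac34$.
So $M_j\ge\frac34$ if $\lambda(h)\le R$, and $M_j\le\frac14$ if $\lambda(h)>3R$.

For each $j<L$ we have $\bbP[x_j\in\Gamma Q]=m(Q)\ge\frac34$ and $\bbP[\lambda(f(x_j))\le R]\ge\frac9{16}$.
Hence, with probability at least $\frac14$, the point $x_j$ lies in a set $hQ$ with $\lambda(h)\le R$.
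From there the walk steps into $h\gamma Q$ with probability at least $b$.
As $\lambda(h\gamma)>3R$, such a step lowers the martingale by at least $\frac12$.
Therefore
\[
1\ge\bbE(M_L-M_0)^2=\sum_{j<L}\bbE(M_{j+1}-M_j)^2\ge\frac{Lb}{16},
\]
which is false for large $L$.
\end{proof}

A \emph{mean} on $\Gamma$ is a positive linear functional $\nu$ on $\ell^\infty(\Gamma)$ with $\nu(1)=1$.
Its translate by $\gamma$ is given by $(\gamma\nu)(\varphi)=\nu(\varphi(\gamma\,\cdot))$.

\begin{defn}
Let $\tau$ be a gauge.
A function $\varphi\in\ell^\infty(\Gamma)$ is \emph{slow} if, for each $h\in\Gamma$, we have $\varphi(gh)-\varphi(g)\to0$ as $\tau(g)\to\infty$.
For means $\nu,\nu'$ put
\[
\|\nu-\nu'\|_\tau=\sup\{|\nu(\varphi)-\nu'(\varphi)|:\ \varphi\text{ slow},\ \|\varphi\|_\infty\le1\}.
\]
Given a homomorphism $\pi$ from $\Gamma$ to a lcsc group, a \emph{$(\tau,\pi)$-mean} is a mean $\nu$ such that
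\begin{enumerate}
\item[(i)] $\nu(1_{\{\tau\le R\}})=0$ for every $R$,
\item[(ii)] $\|\gamma\nu-\nu\|_\tau\to0$ as $\pi(\gamma)\to e$.
\end{enumerate}
\end{defn}

Left translates of slow functions are slow, so $\|\gamma\delta\nu-\delta\nu\|_\tau=\|\delta^{-1}\gamma\delta\nu-\nu\|_\tau$.
It follows that the $(\tau,\pi)$-means form a convex $\Gamma$-invariant set.
The next theorem is where the commutation of the factors does its work.

\begin{theorem}\label{thm:mean}
Suppose that $T=S\times S'$, and let $\pi:T\to S$ be the projection.
If a gauge $\tau$ is not tight along $S$, then $\Gamma$ carries a $(\tau,\pi)$-mean.
\end{theorem}

\begin{proof}
There are $\eta>0$ and $s_1,s_2,\ldots\in S$ with $m\{x\in X:\tau(f(xs_j))\ge j\}\ge\eta$.
Put $\chi_j=\min(\tau/j,1)$.
Since $\tau$ is a gauge,
\begin{equation}\label{eq:cutoff}
\sup_g|\chi_j(\gamma gh)-\chi_j(g)|\longrightarrow0\qquad(\gamma,h\in\Gamma).
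\end{equation}
Fix a free ultrafilter $\omega$ on $\mathbb N$.
Define a positive linear contraction $\Phi:\ell^\infty(\Gamma)\to L^\infty(T)$ by the weak$^*$ limit
\[
\Phi\varphi=\lim_{j\to\omega}\big[x\mapsto(\chi_j\varphi)(f(xs_j))\big].
\]
Then $\int_X\Phi1\ge\eta$, and $\Phi1_{\{\tau\le R\}}=0$ for all $R$.
By \eqref{eq:cutoff} and the equivariance of $f$, we also have $\Phi(\varphi(\gamma\,\cdot))=(\Phi\varphi)(\gamma\,\cdot)$.

We claim that if $\varphi$ is slow, then $\Phi\varphi$ depends only on the $S$-coordinate.
Put
\[
\epsilon_j(h)=\sup_g|(\chi_j\varphi)(gh)-(\chi_j\varphi)(g)|\le2\|\varphi\|_\infty.
\]
For fixed $h$ this tends to $0$.
Indeed, by \eqref{eq:cutoff} it suffices to consider the product $\chi_j(g)\,|\varphi(gh)-\varphi(g)|$.
Its first factor is at most $R/j$ where $\tau\le R$, and for large $R$ its second factor is small elsewhere.
Now let $t\in S'$.
Since $t$ commutes with $s_j$, we have $f(xts_j)=f(xs_j)\,c(xs_j,t)$.
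Hence, for every $\gamma\in\Gamma$,
\[
\begin{split}
\int_{\gamma X}\big|(\chi_j\varphi)(f(xts_j))-(\chi_j\varphi)(f(xs_j))\big|\dd x
&\le\int_{\Gamma\backslash T}\epsilon_j(c(xs_j,t))\dd x\\
&=\int_{\Gamma\backslash T}\epsilon_j(c(x,t))\dd x\longrightarrow0
\end{split}
\]
by dominated convergence.
So $\Phi\varphi$ is invariant under right translation by each $t\in S'$, and the claim follows from Fubini's theorem.

Choose strictly positive functions $\alpha\in L^1(S)$ and $\alpha'\in L^1(S')$ with $\int\alpha'=1$, and set
\[
\nu(\varphi)=\int_{S\times S'}\Phi\varphi(s,s')\,\alpha(s)\,\alpha'(s')\dd s\dd s'.
\]
As $\Phi1\ne0$, we can scale $\alpha$ so that $\nu$ is a mean.
It satisfies (i).
The claim and the equivariance of $\Phi$ give
\[
\|\gamma\nu-\nu\|_\tau\le\|\alpha(\pi(\gamma)^{-1}\,\cdot)-\alpha\|_1,
\]
so (ii) follows from the continuity of translation in $L^1(S)$.
\end{proof}

\section{Expansion and local boundedness}\label{sec:expansion}

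We return to the data of \S\ref{sec:algebra}, fix $0<r<d$, and write $\tau=\tau_r$.

\begin{theorem}\label{thm:bounded}
Let $\pi:\Gamma\to S$ be a homomorphism to a lcsc group.
If $\Gamma$ carries a $(\tau,\pi)$-mean, then $\rho(\pi^{-1}(U))$ is bounded for some identity neighborhood $U\subset S$.
\end{theorem}

Write $\hat g=\wedge^rg$ for the action of $g\in\Gamma$ on $E=\wedge^rV$.
We shall test the mean on the functions
\[
\varphi_\gamma(g)=\frac{\|\hat g\|}{\|\hat g\|+\|\hat\gamma\hat g\|}\in[0,1],\qquad\gamma\in\Gamma,
\]
which satisfy
\begin{equation}\label{eq:one}
\varphi_\gamma(g)+\varphi_{\gamma^{-1}}(\gamma g)=1.
\end{equation}
Let us check that they are slow.
Put $w_g=u_ge_1\wedge\dots\wedge u_ge_r$, a unit vector.
By \eqref{eq:svd}, the operator $(a_1\cdots a_r)^{-1}\hat g$ is within $e^{-\tau(g)}$ of a rank one operator $w_g\otimes w'_g$, where $w'_g$ is a linear form of norm one.
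For fixed $A\in\End_K(E)$ and $h\in\Gamma$ it follows that
\[
|a_1\cdots a_r|^{-1}\|A\hat g\hat h\|=\|Aw_g\|\,\|w'_g\hat h\|+O(e^{-\tau(g)}),
\]
where $\|w'_g\hat h\|\ge\|\hat h^{-1}\|^{-1}$.
Dividing by the same expression for $A=1$, we obtain
\begin{equation}\label{eq:rankone}
\frac{\|A\hat g\hat h\|}{\|\hat g\hat h\|}-\|Aw_g\|\longrightarrow0\qquad\text{as }\tau(g)\to\infty.
\end{equation}
Since $\|Aw_g\|$ does not involve $h$, the case $A=\hat\gamma$ shows that $\varphi_\gamma$ is slow.

Let $\beta\Gamma$ be the compact space of ultrafilters on $\Gamma$.
We identify $\ell^\infty(\Gamma)$ with $C(\beta\Gamma)$ by $\varphi(\xi)=\lim_{g\to\xi}\varphi(g)$.
Let $Z\subset\beta\Gamma$ be the closed $\Gamma$-invariant set of ultrafilters along which $\tau\to\infty$.

\begin{lemma}\label{lem:expansion}
There are $N\ge1$ and $\delta_1,\dots,\delta_{3N}\in\Gamma$ such that, for every $\xi\in Z$ and every sequence $\gamma_j\in\Gamma$ with $\lambda(\gamma_j)\to\infty$,
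\[
\limsup_{j\to\infty}\frac1{3N}\sum_{l=1}^{3N}\varphi_{\gamma_j}(\delta_l\xi)\le\frac13.
\]
\end{lemma}

\begin{proof}
Let $\calA\subset\End_K(E)$ be the $k$-span of the operators $\hat g$, and let $N=\dim_k\calA$.
Since $\bfG$ is an irreducible variety and $\rho(\Gamma)$ is Zariski dense, finitely many proper subspaces of $\calA$ cannot contain all the $\hat g$.
So we can choose $\delta_1,\dots,\delta_{3N}$ in turn, with each $\hat\delta_l$ outside every span of fewer than $N$ of its predecessors.
Any $N$ of the $\hat\delta_l$ then form a basis of $\calA$.

Given $\xi\in Z$, use \eqref{eq:rankone} to define a seminorm on $\calA$ by
\[
p(A)=\lim_{g\to\xi}\frac{\|A\hat g\|}{\|\hat g\|}=\lim_{g\to\xi}\|Aw_g\|.
\]
It satisfies $p(1)=1$ and $p(A'A)\le\|A'\|\,p(A)$.
In particular $p(\hat\delta)>0$ for $\delta\in\Gamma$, and
\[
\varphi_\gamma(\delta\xi)=\frac{p(\hat\delta)}{p(\hat\delta)+p(\hat\gamma\hat\delta)}.
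\]

Suppose the inequality fails.
Pass to a subsequence along which the average has a limit greater than $\frac13$ and each $p(\hat\gamma_j\hat\delta_l)$ has a limit in $[0,\infty]$.
An index $l$ with infinite limit contributes nothing to the average, so more than $N$ of the limits are finite.
The corresponding $\hat\delta_l$ span $\calA$.
Hence $p(\hat\gamma_jA)$ is bounded in $j$ for every $A\in\calA$.

Both $\calA$ and $\calI=\{A\in\calA:p(A)=0\}$ are stable under left multiplication by $\Gamma$.
So $\calA/\calI$ is a $\bfG$-module, normed by $p$.
By \eqref{eq:length}, Lemma~\ref{lem:trivial} applies with $B=\{\rho(\gamma_j)\}$, and this module is trivial.
Thus $p(\hat\gamma-1)=0$ for all $\gamma\in\Gamma$, that is,
\[
\hat\gamma w_g-w_g\longrightarrow0\qquad\text{as }g\to\xi.
\]

This contradicts irreducibility, as follows.
Put $v_g=u_ge_1$.
Since $v_g\wedge w_g=0$, we have
\[
\gamma v_g\wedge w_g=\gamma v_g\wedge(w_g-\hat\gamma w_g)\longrightarrow0.
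\]
By \eqref{eq:burnside}, $Mv_g\wedge w_g\to0$ for every $M\in\End_K(V)$.
Expanding $M$ in matrix units shows that the convergence is uniform for $\|M\|\le1$.
But for each $g$ there is an isometry $M$ with $Mv_g=u_ge_d$, and for it $\|Mv_g\wedge w_g\|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Otherwise, by \eqref{eq:length}, there are $\gamma_j\in\Gamma$ with $\pi(\gamma_j)\to e$ and $\lambda(\gamma_j)=\lambda(\gamma_j^{-1})\to\infty$.
Let $\nu$ be a $(\tau,\pi)$-mean.
By the Riesz theorem it is a probability measure on $\beta\Gamma$, and (i) says that $\nu(Z)=1$.
The average $\bar\nu=\frac1{3N}\sum_l\delta_l\nu$ is again a $(\tau,\pi)$-mean.
Lemma~\ref{lem:expansion} and Fatou's lemma give
\[
\limsup_j\bar\nu(\varphi_{\gamma_j})\le\tfrac13,\qquad\limsup_j\bar\nu(\varphi_{\gamma_j^{-1}})\le\tfrac13.
\]
On the other hand, applying $\bar\nu$ to \eqref{eq:one} gives
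\[
1=\bar\nu(\varphi_{\gamma_j})+(\gamma_j\bar\nu)(\varphi_{\gamma_j^{-1}})
\le\bar\nu(\varphi_{\gamma_j})+\bar\nu(\varphi_{\gamma_j^{-1}})+\|\gamma_j\bar\nu-\bar\nu\|_\tau.
\]
The last term tends to $0$ by (ii), and we arrive at $1\le\frac23$.
\end{proof}

\section{Extension of locally bounded homomorphisms}\label{sec:extension}

We keep the data of \S\ref{sec:algebra}.

\begin{theorem}\label{thm:extension}
Let $\pi:\Gamma\to S$ be a homomorphism with dense image in a lcsc group.
If $\rho(\pi^{-1}(U))$ is bounded for some identity neighborhood $U\subset S$, then $\rho=\bar\rho\circ\pi$ for a continuous homomorphism $\bar\rho:S\to G$.
\end{theorem}

\begin{proof}
For $F\in k[\bfG]$ put
\[
q(F)=\inf_W\ \sup_{\pi(\gamma)\in W}|F(\rho(\gamma))|,
\]
where $W$ runs over the identity neighborhoods of $S$.
By hypothesis $q$ is finite.
It is a seminorm with $q(FF')\le q(F)q(F')$ and $q(F^j)=q(F)^j$, so $J=\{F:q(F)=0\}$ is a radical ideal.
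Moreover $q$ is invariant under conjugation by $\rho(\Gamma)$, because conjugation in $S$ permutes the sets $W$.

Each $F$ lies in a finite dimensional submodule $E\subset k[\bfG]$ for the conjugation action \cite[1.9]{Borel}.
On $E/(E\cap J)$ the unbounded group $\rho(\Gamma)$ preserves the norm $q$, so it acts trivially by Lemma~\ref{lem:trivial}.
Thus $J$ contains all the functions
\[
z\mapsto F(\rho(\gamma)z\rho(\gamma)^{-1})-F(z),\qquad F\in k[\bfG],\ \gamma\in\Gamma.
\]
A common zero of $J$ in $\bfG(\bar k)$ therefore commutes with $\rho(\Gamma)$.
It is then central, and it equals $e$ because $\bfG$ is adjoint.
By the Nullstellensatz, $F-F(e)\in J$ for every $F$.
In other words,
\begin{equation}\label{eq:continuous}
\rho(\gamma)\to e\qquad\text{as }\pi(\gamma)\to e.
\end{equation}

It remains to extend by continuity.
Embed $\bfG$ as a closed $k$-subgroup of a special linear group, so that $G$ is closed in a complete matrix algebra.
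If $\pi(\gamma_j)\to s\in S$, then $\rho(\gamma_j^{-1}\gamma_l)\to1$ as $j,l\to\infty$.
Fixing one large $j$ shows that the sequence $\rho(\gamma_l)$ is bounded.
The identity $\rho(\gamma_l)-\rho(\gamma_j)=\rho(\gamma_j)(\rho(\gamma_j^{-1}\gamma_l)-1)$ then shows that it is Cauchy.
Its limit $\bar\rho(s)\in G$ depends only on $s$, as one sees by interlacing two sequences.
This defines a homomorphism with $\bar\rho\circ\pi=\rho$.
It is continuous by \eqref{eq:continuous}, since $\bar\rho(W)$ lies in the closure of $\rho(\pi^{-1}(W))$ for open $W$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with existence.
By \eqref{eq:length} the length $\lambda$ of \S\ref{sec:algebra} is unbounded, so by Lemma~\ref{lem:tight} it is not tight along $T$.
For $t=t_1\cdots t_n$ with $t_i\in T_i$, the cocycle identity gives
\[
\lambda(c(x,t))\le\sum_{i=1}^n\sum_{r=1}^{d-1}\tau_r\big(c(xt_1\cdots t_{i-1},t_i)\big).
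\]
As a function on $\Gamma\backslash T$, the summand indexed by $(i,r)$ has the same law as $\tau_r(c(x,t_i))$.
Hence some $\tau_r$ is not tight along some $T_i$.

Theorem~\ref{thm:mean}, with $S=T_i$ and $S'=\prod_{j\ne i}T_j$, provides a $(\tau_r,\pi_i)$-mean on $\Gamma$.
By Theorem~\ref{thm:bounded}, $\rho$ is bounded on $\Gamma\cap\pi_i^{-1}(U)$ for some identity neighborhood $U\subset T_i$.
By Theorem~\ref{thm:extension}, there is a continuous homomorphism $\bar\rho_i:T_i\to G$ such that $\bar\rho=\bar\rho_i\circ\pi_i$ extends $\rho$.

All the uniqueness assertions are contained in the following lemma, which completes the proof.

\begin{lemma}
A continuous homomorphism $\sigma:T\to G$ extending $\rho$ can be written as $\sigma_j\circ\pi_j$ for some $j$.
In any such expression, $j=i$ and $\sigma_j=\bar\rho_i$.
\end{lemma}

\begin{proof}
The Zariski closure of each $\sigma(T_j)$ is a $k$-subgroup normalized by $\rho(\Gamma)$, so it is $\{e\}$ or $\bfG$.
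These subgroups commute with one another and $\bfG$ is not abelian, so at most one of them is non-trivial.
This gives $\sigma=\sigma_j\circ\pi_j$, where $\sigma_j=\sigma|_{T_j}$.

Suppose that $j\ne i$.
The formula $\psi(x)=\sigma(x)^{-1}\bar\rho(x)$ defines a continuous map $\Gamma\backslash T\to G$, and $\psi(xt)=\psi(x)\bar\rho(t)$ for $t\in T_i$.
Choose a closed bounded set $B\subset G$ such that $\psi^{-1}(B)$ has measure greater than $\frac12$.
For each $t\in T_i$ there is then an $x$ with both $\psi(x)$ and $\psi(xt)$ in $B$.
So $\rho(\Gamma)\subset\bar\rho(T_i)\subset B^{-1}B$ is bounded, a contradiction.
Hence $j=i$, and $\sigma_i=\bar\rho_i$ because the two agree on the dense subgroup $\pi_i(\Gamma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer,
\emph{Semigroups containing proximal linear maps},
Israel J. Math. \textbf{91} (1995), 1--30.

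\bibitem{BDL} U. Bader, B. Duchesne and J. L\'ecureux,
\emph{Almost algebraic actions of algebraic groups and applications to algebraic representations},
Groups Geom. Dyn. \textbf{11} (2017), 705--738.

\bibitem{BF} U. Bader and A. Furman,
\emph{Super-rigidity and non-linearity for lattices in products},
Compos. Math. \textbf{156} (2020), 158--178; arXiv:1802.09931.

\bibitem{Borel} A. Borel,
\emph{Linear algebraic groups}, 2nd ed.,
Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{BIP} R. Boutonnet, A. Ioana and J. Peterson,
\emph{Properly proximal groups and their von Neumann algebras},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 445--482; arXiv:1809.01881.

\bibitem{CM} P.-E. Caprace and N. Monod,
\emph{Isometry groups of non-positively curved spaces: discrete subgroups},
J. Topol. \textbf{2} (2009), 701--746.

\bibitem{Furstenberg} H. Furstenberg,
\emph{A note on Borel's density theorem},
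Proc. Amer. Math. Soc. \textbf{55} (1976), 209--212.

\bibitem{GKM} T. Gelander, A. Karlsson and G. A. Margulis,
\emph{Superrigidity, generalized harmonic maps and uniformly convex spaces},
Geom. Funct. Anal. \textbf{17} (2008), 1524--1550.

\bibitem{Lang} S. Lang,
\emph{Algebra}, revised 3rd ed.,
Graduate Texts in Mathematics 211, Springer, 2002.

\bibitem{Margulis} G. A. Margulis,
\emph{Discrete subgroups of semisimple Lie groups},
Ergeb. Math. Grenzgeb. (3) 17, Springer, 1991.

\bibitem{Monod} N. Monod,
\emph{Superrigidity for irreducible lattices and geometric splitting},
J. Amer. Math. Soc. \textbf{19} (2006), 781--814.

\bibitem{MS} C. C. Moore and K. Schmidt,
\emph{Coboundaries and homomorphisms for non-singular actions and a problem of H. Helson},
Proc. London Math. Soc. (3) \textbf{40} (1980), 443--475.

\bibitem{Ozawa} N. Ozawa,
\emph{Solid von Neumann algebras},
Acta Math. \textbf{192} (2004), 111--117.

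\bibitem{Shalom} Y. Shalom,
\emph{Rigidity of commensurators and irreducible lattices},
Invent. Math. \textbf{141} (2000), 1--54.

\end{thebibliography}

\end{document}
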